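\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\sv}[1]{\vec w(#1)}
\newcommand{\mnmi}{\ensuremath{\mathsf{MinNormMI}}\xspace}
\newcommand{\mnpm}{\ensuremath{\mathsf{MinNormBPM}}\xspace}
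\newcommand{\mncut}{\ensuremath{\mathsf{MinNormCut}}\xspace}
\newcommand{\budgmi}{\ensuremath{\mathsf{BudgMI}}\xspace}

\title{An $O(\log\log n)$-Approximation for Minimum-Norm\\ Bipartite Perfect Matching and Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In minimum-norm optimization, elements have sizes, and one seeks a feasible set whose vector of sizes is smallest under a given monotone, symmetric norm. Whenever the min-sum problem is solvable in polynomial time, a generic reduction gives an $O(\log n)$-approximation for every such norm. For perfect matching this has been the best guarantee known, even in bipartite graphs.

We give a deterministic polynomial-time \emph{$O(\log\log n)$-approximation} for minimum-norm bipartite perfect matching and, more generally, for a minimum-norm common base of two arbitrary matroids. It follows from a result on budgets: if some common base satisfies $k$ nonnegative linear budget constraints, then in time $2^{O(k)}\cdot\poly(\text{input size})$ one can find a common base that violates each by a factor of $O(\log k)$.

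We also prove two lower bounds. A $(2-\ve)$-approximation for minimum-norm matroid intersection requires $n^{\Omega(\log\log n)}$ independence queries. Minimum-norm $s$-$t$ cut has \emph{no constant-factor approximation} under the Small-Set Expansion Hypothesis, unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}\label{intro}
A solution to a combinatorial problem comes with a vector of costs, and one has to decide how to aggregate them. The sum and the maximum are the classical choices. Chakrabarty and Swamy~\cite{CS19} proposed allowing an arbitrary \emph{monotone, symmetric norm}. This class contains the $\ell_p$ norms and the $\Top_\ell$ norms, which add up the $\ell$ largest coordinates. It is also closed under taking maxima, so one objective can express many requirements at once. For load balancing and $k$-clustering, constant-factor approximations are available for the whole class~\cite{CS19,IS21}.

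Less is known for the problems at the core of combinatorial optimization. For a base of one matroid, the greedy solution is optimal under every such norm. Chen, Li, Rabani and Zhang~\cite{CLRZ25} studied the next cases: $s$-$t$ paths, perfect matchings, and $s$-$t$ cuts. They gave a generic $O(\log n)$-approximation for any problem whose min-sum version is tractable, and showed that the natural linear programs for all three problems have large integrality gaps. For paths, they improved the guarantee to $O(\log\log n)$ by dynamic programming. For matchings, they obtained a constant factor only by leaving an $\ve$-fraction of the vertices unmatched.

Alem\'an Espinosa, Ibrahimpur and Swamy~\cite{AIS26} recently showed that the \emph{packing} versions of matching and matroid intersection, where the norm is a budget and a reward is maximized, admit constant-factor approximations. They contrast this with the covering version, in which every vertex must be matched: there, $O(\log n)$ had not been improved even for bipartite graphs (see also~\cite{PS26}). A packing algorithm can discard the few elements that cause trouble. In a perfect matching, matching the last two vertices may require changing every edge. We ask whether the logarithmic loss is inherent.

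\subsection{Our contributions}\label{contrib}
We show that it is not, and improve the guarantee exponentially. The problems below are defined in Section~\ref{probdefs}, and Table~\ref{restable} summarizes the results.

\begin{enumerate}[label=$\bullet$, leftmargin=*]
\item \textbf{Minimum-norm matroid intersection (\mnmi), Section~\ref{norm}.}
We give a deterministic polynomial-time $O(\log\log n)$-approximation for two matroids given by independence oracles (Theorem~\ref{normthm}). This covers minimum-norm bipartite perfect matching (\mnpm), bipartite $b$-matchings, arborescences, and any number of disjoint $s$-$t$ paths (Corollary~\ref{apps}). The algorithm computes $O(n^3)$ common bases without looking at the norm, and every monotone, symmetric norm is served by one of them.

\item \textbf{Multi-budgeted matroid intersection (\budgmi), Section~\ref{budget}.}
Suppose that some common base satisfies $k$ given budgets. We find a common base that violates each budget by a factor of $O(\log k)$, in time $2^{O(k)}\cdot\poly(\text{input size})$ (Theorem~\ref{budgthm}). This is our main technical result. To our knowledge, the previous guarantees with this running time were linear in $k$, even for bipartite matching.

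\item \textbf{Lower bounds, Section~\ref{lower}.}
We prove unconditionally that no algorithm making polynomially many independence queries is a $(2-\ve)$-approximation for \mnmi (Theorem~\ref{oraclethm}). We also show that, under the Small-Set Expansion Hypothesis (SSEH), minimum-norm $s$-$t$ cut (\mncut) is NP-hard to approximate within any constant factor (Theorem~\ref{cutthm}). Both problems can be solved exactly for a single $\Top_\ell$ norm~\cite{CLRZ25}, and our hard norms are just maxima of scaled $\Top_\ell$ norms.
\end{enumerate}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}\hline
\textbf{Problem} & \textbf{Previous guarantee} & \textbf{This paper}\\ \hline
\mnpm & $O(\log n)$~\cite{CLRZ25} & $O(\log\log n)$\\ \hline
\mnmi & $O(\log n)$~\cite{CLRZ25} & $O(\log\log n)$; no $2-\ve$ in the oracle model\\ \hline
\budgmi in $2^{O(k)}\poly$ time & $O(k)$ & $O(\log k)$\\ \hline
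\mncut & $O(\log n)$~\cite{CLRZ25} & no constant factor under SSEH\\ \hline
\end{tabular}
\caption{Summary of results. Here $n$ is the number of elements and $k$ is the number of budgets.}\label{restable}
\end{table}

We do not determine whether \mnpm or \mnmi admits a constant-factor approximation. Our algorithm also does not handle perfect matchings in non-bipartite graphs, where a closed alternating walk need not contain an alternating cycle. Both questions remain open.

\subsubsection*{Technical challenges and overview}
Up to a constant factor, a monotone, symmetric norm can be replaced by $k=O(\log n)$ linear budgets~\cite{CS19,CLRZ25}. We can therefore afford time $2^{O(k)}$, or a \emph{constant number of bits per budget}. The standard tools do not meet this requirement. Linear programming cannot distinguish a feasible solution from the average of $k$ solutions that each exceed a different budget by a factor of $k$. Algebraic algorithms record each cost exactly and so take time $n^{\Theta(k)}$. A dynamic program over walks can round costs as it goes, but it cannot keep several walks disjoint, and two matchings may differ in many disjoint cycles.

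Our first step removes the need for disjointness. We run a local search on a convex potential of the $k$ costs. We choose prices so that the change in potential is bounded by a \emph{linear} function of the exchanged elements, provided that the \emph{added} elements use little of every budget. The removed elements need no such restriction. When the potential is large, a feasible base yields a negative cycle in the exchange graph whose added elements respect all budgets. We do not have to find this cycle. Any negative closed walk with small added cost will do, because weighted matroid intersection extracts an improving exchange from its nodes.

The dynamic program that finds such a walk needs $\Theta(\log\log n)$ bits for each budget it tracks, which is too many. One could merge the budgets in groups of size $g=\Theta(\log\log n)$, as is done for paths in~\cite{CLRZ25}. However, this loses a factor of $g$ that multiplies the $O(\log k)$ loss of the local search.

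Our second step makes the two losses \emph{add}. Call a budget \emph{hot} if the current base violates it by more than a threshold of order $g$. We use a potential that is nearly linear up to twice the threshold, so adding $O(g)$ to a budget that is not hot is harmless. The linear part of the potential also keeps the total cost at $O(k)$, so at most $k/g$ budgets are hot. We can thus track the hot budgets individually and all others in groups. To have total cost $O(k)$ from the start, we begin with a large threshold and lower it gradually.

\subsection*{Related work}
Minimizing the sum of $k$ cost functions gives a $k$-approximation for \budgmi. For linear matroids and matchings, randomized algebraic algorithms give a $(1+\ve)$-approximation in time $(n/\ve)^{O(k)}$~\cite{CGM92,PY00}. Combining such algorithms with aggregation of budgets gives a factor of $\ve k$ in polynomial time~\cite{GC16}. Much better guarantees are known when the solution need not be a base~\cite{CVZ11,GRSZ14}. For bipartite perfect matching with any number $k$ of budgets, Bamas, Li and Rohwedder~\cite{BLR25} obtain violation $O(n^\ve\ve^{-2}\log^3(nk))$ in time $n^{O(1/\ve)}\poly(k)$.

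The work closest to ours is~\cite{CLRZ25}. Our reduction from norms to budgets is a variant of theirs and of~\cite{CS19}. Lemma~\ref{walklem} adapts their approximate dynamic programming for paths, by also keeping one signed objective exact. Chekuri, Rohwedder, Singer, Vondr\'ak and Zenklusen~\cite{CRSVZ26} recently related another nonlinear objective over common bases to a walk problem: they show that submodular maximization over common bases is equivalent, up to constant factors, to submodular orienteering. The way we compare a local optimum with a feasible base is similar to price-of-anarchy proofs for polynomial congestion games~\cite{AAE05,CK05}.

Hiding a solution in a paving matroid is a classical device~\cite{JK82}, and Doron-Arad, Kulik and Shachnai~\cite{DKS24} use it on a grid to prove lower bounds for intersecting three matroids. In our construction the norm plays the role of the third matroid. Our hardness result for cuts starts from a theorem of Raghavendra, Steurer and Tulsiani~\cite{RST12}.

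\section{Preliminaries and notation}\label{prelim}
Logarithms are to base $2$, and $[k]=\{1,\ldots,k\}$. The ground set is $E$, and we assume that $n:=|E|\ge 4$. For a scalar- or vector-valued function $v$ on $E$, we write $v(S)=\sum_{e\in S}v(e)$. Inequalities between vectors are coordinate-wise, and $\one$ is the all-ones vector. Given sizes $w\in\Q_+^E$ and $S\sse E$, the \emph{size-vector} $\sv S\in\R^E$ has coordinate $w_e$ for $e\in S$, and $0$ for $e\notin S$.

A norm $f$ is \emph{symmetric} if permuting coordinates does not change its value, and \emph{monotone} if $0\le u\le v$ implies $f(u)\le f(v)$. The norm $\Top_\ell(u)$ is the sum of the $\ell$ largest absolute values in $u$, or of all of them if $\ell>n$.

\subsection{Problem definitions}\label{probdefs}
Throughout, $\M_1$ and $\M_2$ are matroids on $E$ that are given by independence oracles and have a common base. Common independent sets of a prescribed cardinality are handled by truncation.

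\begin{enumerate}[label=$\bullet$, leftmargin=*]
\item In \mnmi, we are given sizes $w$ and a monotone, symmetric norm $f$, and seek a common base $B$ minimizing $f(\sv B)$. We access $f$ only by comparing its values on two vectors. \mnpm is the special case where the common bases are the perfect matchings of a bipartite graph.

\item In \budgmi, we are given cost functions $c_1,\ldots,c_k\in\Q_+^E$, scaled so that every budget is $1$. A common base $O$ is \emph{feasible} if $c_i(O)\le 1$ for all $i\in[k]$. Assuming that a feasible common base exists, we seek a common base $B$ for which $\max_ic_i(B)$ is small.

\item In \mncut, $E$ is the edge-set of an undirected graph, possibly with parallel edges, with terminals $s$ and $t$. We seek a vertex-set $S$ containing $s$ but not $t$ that minimizes $f(\sv{\delta(S)})$, where $\delta(S)$ is the set of edges leaving $S$.
\end{enumerate}

\subsection{Basic results for norms and matroids}
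For $u\in\R_+^E$, let $Q^{>\theta}(u)$ be the number of coordinates of $u$ that exceed $\theta$.

\begin{lemma}[see~\cite{CS19,IS21}]\label{normprops}
Let $u,v\in\R_+^E$ and $\rho\ge0$.
\begin{enumerate}[(a), nosep]
\item For all $\ell\in[n]$, we have $\Top_\ell(u)=\int_0^\infty\min\{\ell,Q^{>\theta}(u)\}\,d\theta$.
\item If $\Top_\ell(u)\le\rho\,\Top_\ell(v)$ for all $\ell\in[n]$, then $f(u)\le\rho f(v)$ for every monotone, symmetric norm $f$.
\end{enumerate}
\end{lemma}

The \emph{exchange graph} $D(B)$ of a common base $B$ is the following digraph on $E$. For $e\in B$ and $e'\notin B$, it has the arc $(e,e')$ if $B-e+e'$ is independent in $\M_1$, and the arc $(e',e)$ if $B-e+e'$ is independent in $\M_2$. We place lengths on nodes. For a walk $W=(v_0,\ldots,v_m)$ and a function $\gamma$ on nodes, let $\gamma(W)=\sum_{j=1}^m\gamma(v_j)$. Thus lengths add under concatenation, and a cycle counts each of its nodes once.

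We use the standard optimality criterion for weighted matroid intersection~\cite[Theorem~41.5]{Sch03}: a common base $B$ has maximum $\omega$-weight if and only if $D(B)$ has no negative cycle under the lengths $\omega(e)$ for $e\in B$ and $-\omega(e)$ for $e\notin B$. We need it in the following local form.

\begin{lemma}\label{negcycle}
Let $B$ be a common base, $\gamma\in\Q^E$ and $U\sse E$. The subgraph of $D(B)$ induced by $U$ has a cycle of negative $\gamma$-length if and only if there is a common base $B'$ with $B\sd B'\sse U$ and $\gamma(B\sd B')<0$. If such a $B'$ exists, one can be found in polynomial time.
\end{lemma}

\begin{proof}
In both matroids, contract $B\sm U$ and restrict to $U$. The common bases of these minors are the sets $B'\cap U$, where $B'$ is a common base with $B\sd B'\sse U$. The exchange graph of $B\cap U$ in the minors is the subgraph of $D(B)$ induced by $U$. Let $\omega=\gamma$ on $B$ and $\omega=-\gamma$ outside $B$, so that $\omega(B')-\omega(B)=-\gamma(B\sd B')$. The equivalence is now the optimality criterion for the minors, and a maximum-weight common base of the minors yields $B'$.
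\end{proof}

\section{Multi-budgeted matroid intersection}\label{budget}
Recall that in \budgmi we have $k$ cost functions, each with budget $1$. Throughout this section, let $g:=\lceil\log(4k)\rceil\ge2$.

\begin{theorem}\label{budgthm}
There is a deterministic algorithm for \budgmi that runs in time $2^{O(k)}\cdot\poly(\text{input size})$ and returns a common base $B$. If a feasible common base exists, then $c_i(B)\le 32g$ for all $i\in[k]$, and $\sum_{i\in[k]}c_i(B)\le4k$.
\end{theorem}

The algorithm searches the exchange graph using the following lemma, which we prove at the end of the section.

\begin{lemma}\label{walklem}
Let $D$ be a digraph on $n\ge4$ nodes, where each node $v$ has a length $\gamma(v)\in\Q$ and a vector $a(v)\in\Q_+^d$. In time $(\log n)^{O(d)}\cdot\poly(\text{input size})$, one can either
\begin{enumerate}[(a), nosep]
\item find a closed walk $W$ with $\gamma(W)<0$ and $a(W)\le4\cdot\one$; or
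\item conclude correctly that no cycle $Z$ has $\gamma(Z)<0$ and $a(Z)\le\one$.
\end{enumerate}
\end{lemma}

\subsection*{Proof of Theorem~\ref{budgthm}}
Fix a partition of $[k]$ into $\lceil k/g\rceil$ \emph{groups}, each of size at most $g$. For an integer $T\ge16g$ and $x\ge0$, define
\[
\phi_T(x):=x+\Bigl(\frac xT\Bigr)^g,\qquad
p_T(x):=2+\frac14\Bigl(\frac xT\Bigr)^g,\qquad
q_T(x):=1+\frac{x^{g-1}}{T^g}.
\]
The \emph{potential} of a common base $B$ is $\Phi_T(B):=\sum_{i\in[k]}\phi_T(c_i(B))$. For a budget whose current cost is $x$, we view $p_T(x)$ as the price of adding one unit of cost, and $q_T(x)$ as the refund for removing one unit.

\paragraph{The algorithm.}
Let $B$ be a common base minimizing $\sum_ic_i(B)$. If this minimum exceeds $k$, stop and return $B$. Otherwise, run one \emph{phase} for each integer $T$ from $\max\{k,16g\}$ down to $16g$, and then return $B$. In phase $T$, repeat the following steps as long as $\Phi_T(B)>4k$.

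\begin{enumerate}[label=(S\arabic*), leftmargin=*]
\item\label{s1} Let $x_i=c_i(B)$ for $i\in[k]$. Define node lengths in $D(B)$ by
\[
\gamma(e):=\frac kn+\sum_{i\in[k]}p_T(x_i)\,c_i(e)\quad\text{for }e\notin B,\qquad
\gamma(e):=\frac kn-\sum_{i\in[k]}q_T(x_i)\,c_i(e)\quad\text{for }e\in B.
\]
\item\label{s2} Call $i\in[k]$ \emph{hot} if $x_i>T/2$. For $e\notin B$, let $a(e)$ be the vector with one coordinate $c_i(e)$ for each hot $i$, and one coordinate $\frac1g\sum_{i\in G}c_i(e)$ for each group $G$. For $e\in B$, let $a(e)=0$.
\item\label{s3} Apply Lemma~\ref{walklem} to $D(B)$, $\gamma$ and $a$. If no walk is found, stop and return $B$.
\item\label{s4} Let $U$ be the set of nodes on the walk found. Use Lemma~\ref{negcycle} to find a common base $B'$ with $B\sd B'\sse U$ and $\gamma(B\sd B')<0$. Replace $B$ by $B'$.
\end{enumerate}

Step~\ref{s4} is well defined, because a negative closed walk decomposes into cycles, at least one of which is negative.

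\paragraph{Analysis.}
Lemma~\ref{progress} shows that every iteration lowers the potential, and Lemma~\ref{runtime} deduces the running time. Lemma~\ref{nostop} shows that the algorithm does not stop early if a feasible common base exists. We begin with the properties of the prices.

\begin{claim}\label{prices}
Let $T\ge16g$ and $x\ge0$.
\begin{enumerate}[(a), nosep]
\item We have $x\,q_T(x)=\phi_T(x)$ and $q_T(x)\le p_T(x)$.
\item Let $0\le r\le x$ and $0\le s\le4g$, where $s\le4$ if $x>T/2$. Then
\[
\phi_T(x+s-r)-\phi_T(x)\le p_T(x)\,s-q_T(x)\,r.
\]
\end{enumerate}
\end{claim}

\begin{proof}
We drop the subscript $T$. The identity in (a) is immediate. If $x\le T$, then $q(x)\le1+1/T\le p(x)$. If $x>T$, then $q(x)=1+\frac1x(x/T)^g\le p(x)$, since $x>4$.

For (b), note that $\phi$ is convex on $\R_+$ and $\phi(0)=0$. Together with (a), this gives
\[
\phi(x-r)\le\phi(x)-q(x)\,r\qquad\text{and}\qquad\phi(x+s-r)-\phi(x-r)\le s\,\phi'(x+s).
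\]
So it suffices to show that $\phi'(x+s)=1+g(x+s)^{g-1}/T^g$ is at most $p(x)$.

If $x\le T/2$, then $x+s\le T/2+4g\le T$, and so $\phi'(x+s)\le1+g/T\le2\le p(x)$. If $x>T/2$, then $x>8g$ and $s\le4$, so $x+s\le\bigl(1+\frac1{2g}\bigr)x$. In this case,
\[
\phi'(x+s)\le1+\frac gx\Bigl(1+\frac1{2g}\Bigr)^{g-1}\Bigl(\frac xT\Bigr)^g
\le1+\frac18\cdot2\cdot\Bigl(\frac xT\Bigr)^g\le p(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{progress}
The base $B'$ found in step~\ref{s4} satisfies $\Phi_T(B')<\Phi_T(B)-k/n$.
\end{lemma}

\begin{proof}
Let $s_i=c_i(B'\sm B)$ and $r_i=c_i(B\sm B')$, so that $r_i\le x_i$ and $c_i(B')=x_i+s_i-r_i$. The closed walk $W$ visits every element of $B'\sm B$, and $a$ is nonnegative. Hence $a(B'\sm B)\le a(W)\le4\cdot\one$. The group coordinates give $s_i\le4g$ for every $i$, and the remaining coordinates give $s_i\le4$ for every hot $i$. So Claim~\ref{prices}(b) applies to every $i\in[k]$, and
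\[
\Phi_T(B')-\Phi_T(B)\le\sum_{i\in[k]}\bigl(p_T(x_i)s_i-q_T(x_i)r_i\bigr)=\gamma(B\sd B')-\frac kn\cdot|B\sd B'|.
\]
Since $\gamma(B\sd B')<0$, the set $B\sd B'$ is non-empty, and the right-hand side is less than $-k/n$.
\end{proof}

\begin{lemma}\label{runtime}
We have $\Phi_T(B)\le8k$ throughout phase $T$. The algorithm runs in time $2^{O(k)}\cdot\poly(\text{input size})$.
\end{lemma}

\begin{proof}
At the start of the first phase, $\sum_ic_i(B)\le k\le T$, so $\Phi_T(B)\le2k$. A later phase $T$ starts with $\Phi_{T+1}(B)\le4k$, and hence with $\Phi_T(B)\le(1+1/T)^g\cdot4k\le8k$. By Lemma~\ref{progress}, the bound holds for the rest of the phase, and the phase has at most $4n$ iterations. There are at most $k$ phases.

It remains to bound the time for step~\ref{s3}. We have $\sum_ix_i\le\Phi_T(B)\le8k$, and every hot $i$ has $x_i>8g$. So there are at most $k/g$ hot indices, and the vectors $a(e)$ have dimension $d\le2k/g+1$. If $\log n\le k^2$, then $\log\log n\le2g$, and so $(\log n)^{k/g}\le4^k$. Otherwise $k<\sqrt{\log n}$, and so $(\log n)^{k/g}\le2^{\sqrt{\log n}\,\log\log n}=n^{O(1)}$. In both cases, $(\log n)^{O(d)}\le2^{O(k)}n^{O(1)}$. All numbers involved are rationals of polynomial bit length.
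\end{proof}

\begin{lemma}\label{nostop}
If a feasible common base exists, then the algorithm completes all phases.
\end{lemma}

\begin{proof}
Let $O$ be a feasible common base. Since $\sum_ic_i(O)\le k$, the algorithm does not stop before the first phase. Now consider an iteration of phase $T$, so that $\Phi_T(B)>4k$. We have $c_i(B\sm O)=x_i-c_i(O\cap B)$. Using Claim~\ref{prices}(a) and $c_i(O)\le1$, we obtain
\begin{align*}
\gamma(B\sd O)&\le k+\sum_{i\in[k]}\Bigl(p_T(x_i)\,c_i(O\sm B)+q_T(x_i)\,c_i(O\cap B)-x_i\,q_T(x_i)\Bigr)\\
&\le k+\sum_{i\in[k]}p_T(x_i)-\Phi_T(B)\ \le\ 3k-\tfrac34\,\Phi_T(B)\ <\ 0.
\end{align*}
By Lemma~\ref{negcycle} with $U=B\sd O$, there is a cycle $Z$ in $D(B)$ with $\gamma(Z)<0$ whose nodes lie in $B\sd O$. The vectors $a(e)$ vanish on $B$, so $a(Z)\le a(O\sm B)$. Moreover, $a(O\sm B)\le\one$, because $O$ is feasible and every group has at most $g$ members. Thus step~\ref{s3} finds a walk.
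\end{proof}

\begin{proof}[Finishing the proof of Theorem~\ref{budgthm}]
Lemma~\ref{runtime} gives the running time. If a feasible common base exists, then by Lemma~\ref{nostop} the base returned satisfies $\Phi_{16g}(B)\le4k$. Hence $\sum_ic_i(B)\le4k$. Also, for every $i$ we have $\bigl(c_i(B)/(16g)\bigr)^g\le4k\le2^g$, which gives $c_i(B)\le32g$.
\end{proof}

\begin{proofof}{Lemma~\ref{walklem}}
Let $h=\lceil\log n\rceil$ and $\eta=\frac1{2h}$, so that $(1+\eta)^h\le2$. Let $\hat a(v)=a(v)+\frac1n\one$. Call a walk $W$ \emph{admissible} if $\hat a(W)\le4\cdot\one$.

If an admissible walk $W$ has at least one arc, then every coordinate of $\hat a(W)$ lies in $[\frac1n,4]$. Define its \emph{signature} to be the integer vector $\bigl(\lfloor\log_{1+\eta}(n\,\hat a_t(W))\rfloor\bigr)_{t\in[d]}$. Walks with no arcs get a separate signature. Each coordinate takes $O(\log^2n)$ values, so there are $(\log n)^{O(d)}$ signatures. If $W$ and $W'$ have the same signature, then $\hat a(W')\le(1+\eta)\hat a(W)$.

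We compute lists $L_0,\ldots,L_h$ of admissible walks. The list $L_0$ consists of all admissible walks with at most one arc. To form $L_{j+1}$, consider all admissible concatenations of two walks in $L_j$. For each choice of start node, end node and signature, keep one such concatenation of minimum $\gamma$-length. If $L_h$ contains a closed walk of negative length, we return it; otherwise we report outcome (b). Each list has at most $n^2(\log n)^{O(d)}$ walks, each with at most $2n$ arcs, so the running time is as stated.

We show the following by induction on $j\le h$. If $P$ is a walk with at most $2^j$ arcs and $\hat a(P)\le2\cdot\one$, then $L_j$ contains a walk $W$ with the same start and end nodes such that
\[
\gamma(W)\le\gamma(P)\qquad\text{and}\qquad\hat a(W)\le(1+\eta)^j\,\hat a(P).
\]
For $j=0$, take $W=P$. For the step from $j$ to $j+1$, split $P$ into two walks with at most $2^j$ arcs each. The induction hypothesis applies to both, since $\hat a$ is nonnegative. Let $W'$ be the concatenation of the two walks it provides. Then $\gamma(W')\le\gamma(P)$ and $\hat a(W')\le(1+\eta)^j\hat a(P)\le4\cdot\one$. So $W'$ is admissible, and the walk kept in $L_{j+1}$ for its end nodes and signature has the required properties.

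A cycle $Z$ with $a(Z)\le\one$ has at most $n\le2^h$ arcs, and hence $\hat a(Z)\le2\cdot\one$. If also $\gamma(Z)<0$, then $L_h$ contains a negative closed walk. So outcome (b) is only reported when it is correct.
\end{proofof}

\section{Minimum-norm matroid intersection}\label{norm}
We now apply Theorem~\ref{budgthm} with $h:=\lceil\log n\rceil$ budgets. It then runs in polynomial time, and its guarantee is $\alpha:=32\lceil\log(4h)\rceil=O(\log\log n)$.

\begin{theorem}\label{normthm}
Given $\M_1$, $\M_2$ and sizes $w$, one can compute in deterministic polynomial time a list $\Lc$ of $O(n^3)$ common bases with the following property. For every common base $O$, there is some $B\in\Lc$ such that
\[
f\bigl(\sv B\bigr)\le(4\alpha+1)\cdot f\bigl(\sv O\bigr)\qquad\text{for every monotone, symmetric norm }f.
\]
In particular, choosing the best base in $\Lc$ is an $O(\log\log n)$-approximation algorithm for \mnmi.
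\end{theorem}

\subsection*{Proof of Theorem~\ref{normthm}}
\paragraph{The algorithm.}
Put a common base of minimum total size in $\Lc$. Next, enumerate all positive values $\tau\in\{w_e:e\in E\}$ and all integer sequences $0\le t_1\le\ldots\le t_h\le h$. For each choice, define cost functions $c_1,\ldots,c_h$ by
\[
c_j(e):=\begin{cases}\alpha+1&\text{if }w_e>\tau,\\ 2^{-t_j}&\text{if }\tau/2^j<w_e\le\tau,\\ 0&\text{otherwise.}\end{cases}
\]
Run the algorithm of Theorem~\ref{budgthm} on these costs, and add its output to $\Lc$.

\paragraph{Analysis.}
There are $\binom{2h}h\le4^h\le4n^2$ sequences, so $|\Lc|=O(n^3)$ and the running time is polynomial.

Fix a common base $O$. If $w(O)=0$, then the first base in $\Lc$ has size-vector $0$, and we are done. So let $\tau:=\max_{e\in O}w_e>0$. For $S\sse E$, abbreviate $Q^{>\theta}(\sv S)$ to $Q_S(\theta)$. The numbers $Q_O(\tau/2^j)$ lie in $[n]$ and are non-decreasing in $j\in[h]$. So the algorithm considers $\tau$ together with the sequence $t_j=\lceil\log Q_O(\tau/2^j)\rceil$.

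For this choice $O$ is feasible, so the base $B$ returned has $c_j(B)\le\alpha$ for all $j\in[h]$. It follows that $B$ has no element of size larger than $\tau$, and that
\[
Q_B(\tau/2^j)\le\alpha\,2^{t_j}\le2\alpha\,Q_O(\tau/2^j)\qquad\text{for all }j\in[h].
\]
Given $\theta\in[\tau/2^h,\tau)$, choose $j\in[h]$ with $\theta/2<\tau/2^j\le\theta$. Since $Q_B$ and $Q_O$ are non-increasing, we obtain $Q_B(\theta)\le2\alpha\,Q_O(\theta/2)$. For $\theta\ge\tau$, we have $Q_B(\theta)=0$. So by Lemma~\ref{normprops}(a), for every $\ell\in[n]$,
\[
\Top_\ell\bigl(\sv B\bigr)\le\frac{n\tau}{2^h}+2\alpha\int_0^\infty\min\bigl\{\ell,Q_O(\theta/2)\bigr\}\,d\theta\le\tau+4\alpha\,\Top_\ell\bigl(\sv O\bigr).
\]
Since $\tau\le\Top_\ell(\sv O)$, the theorem follows from Lemma~\ref{normprops}(b).\qed

\begin{corollary}\label{apps}
Under any monotone, symmetric norm of the edge sizes, there is a deterministic polynomial-time $O(\log\log n)$-approximation algorithm for finding each of the following.
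\begin{enumerate}[(a), nosep]
\item A perfect matching in a bipartite graph or, more generally, a subgraph with prescribed degrees.
\item A spanning arborescence with a given root in a digraph.
\item A set of $r$ internally vertex-disjoint $s$-$t$ paths in a digraph, where $r$ is part of the input.
\end{enumerate}
\end{corollary}

\begin{proof}
The solutions in (a) are the common bases of two partition matroids, and those in (b) are the common bases of a graphic matroid and a partition matroid.

Part (c) reduces to (a). Delete all arcs entering $s$ or leaving $t$, and replace each remaining arc $(u,v)$ by an edge $u^+v^-$ of the same size. For each $v\ne s,t$, add an edge $v^+v^-$ of size $0$. Prescribe degree $r$ at $s^+$ and $t^-$, and degree $1$ elsewhere. The solutions correspond to $r$ disjoint paths together with some disjoint cycles, and we drop the cycles. The guarantee of Theorem~\ref{normthm} holds for all $\Top_\ell$ norms simultaneously. These norms are unaffected by the extra zero coordinates, so Lemma~\ref{normprops}(b) applies to the original instance.
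\end{proof}

\section{Lower bounds}\label{lower}
Both lower bounds use a norm to enforce budgets, as in the converse reduction of~\cite{CLRZ25}. We need the following explicit version.

Let $k,N,C\ge1$ and $L\ge2$ be integers. Suppose that some elements have a \emph{color} in $[k]$. Give the elements of color $j$ size $L^{-j}$, and give uncolored elements size $0$. The \emph{load} of color $j$ in a set $S$ is the number of elements of color $j$ in $S$, divided by $NL^{2j}$. Define the monotone, symmetric norm
\begin{equation}\label{hardnorm}
f(u):=\max_{j\in[k]}\ \frac{\Top_{CNL^{2j}}(u)}{NL^j}.
\end{equation}

\begin{lemma}\label{encode}
If every color has load at most $1$ in $S$, then $f(\sv S)\le1+\frac{C+2}L$. If some color has load at least $C$ in $S$, then $f(\sv S)\ge C$.
\end{lemma}

\begin{proof}
Suppose that all loads are at most $1$, and fix $j\in[k]$. The elements of $S$ with colors $1,\ldots,j$ have total size at most $\sum_{i\le j}NL^i\le NL^j(1+2/L)$. Every other element has size at most $L^{-j-1}$, so any $CNL^{2j}$ of them have total size at most $NL^j\cdot C/L$. This proves the first statement. If color $j$ has load at least $C$, then $S$ has at least $CNL^{2j}$ elements of size $L^{-j}$, so the $j$-th term in \eqref{hardnorm} is at least $C$.
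\end{proof}

\subsection{Matroid intersection}

\begin{theorem}\label{oraclethm}
Fix $\ve\in(0,1)$. Any randomized algorithm that returns a $(2-\ve)$-approximate solution to \mnmi with probability at least $\frac12$ makes $n^{\Omega(\log\log n)}$ independence queries in the worst case. This holds even when the norm is given explicitly and $\M_1$ is a known partition matroid.
\end{theorem}

\begin{proof}
Let $k\ge2$. We use the norm \eqref{hardnorm} with $N=1$, $C=2$, and a fixed integer $L>8/\ve$.

Call a subset of the grid $[k]\times[k]$ a \emph{permutation} if it has exactly one cell in each row and each column. Let $\Nc_0$ be the matroid on the grid whose bases are the $k$-subsets that are not permutations. For a permutation $\pi$, let $\Nc_\pi$ have these bases together with $\pi$.

To see that these are matroids, note that two distinct permutations share at most $k-2$ cells. Let $X,Y$ be bases and $x\in X\sm Y$. If $Y\sm X=\{y\}$, then $X-x+y=Y$ is a base. Otherwise, take distinct $y,y'\in Y\sm X$. The sets $X-x+y$ and $X-x+y'$ share $k-1$ cells, so one of them is a base. For the same reason, every set of fewer than $k$ cells is independent. Thus $\pi$ is the only set whose independence differs between $\Nc_0$ and $\Nc_\pi$.

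We now build an instance from a matroid $\Nc$ of this form. For each cell $(i,j)$, let $m=L^{2j}$ and create elements $e_0,\ldots,e_m$ and $d_1,\ldots,d_m$ belonging to that cell. The elements $e_1,\ldots,e_m$ have color $j$, and the others are uncolored.
\begin{enumerate}[label=$\bullet$, leftmargin=*]
\item $\M_1$ is the partition matroid that allows one element from each of the following parts: the pairs $\{e_{t-1},d_t\}$ of each cell, for $t\in[m]$; and, for each row, the set of last elements $e_m$ of its $k$ cells.
\item $\M_2$ is the direct sum of two matroids. The first allows one element from each pair $\{d_t,e_t\}$ of each cell, for $t\in[m]$. The second is a copy of $\Nc$ on the first elements $e_0$ of the $k^2$ cells.
\end{enumerate}
A common base contains exactly one element of each pair. So in each cell, it contains either all the $e_t$ and no $d_t$, in which case we call the cell \emph{on}, or all the $d_t$ and no $e_t$. The common bases therefore correspond to the sets $X$ of on-cells that have one cell per row and are bases of $\Nc$. The load of color $j$ is the number of cells of $X$ in column $j$.

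If $X$ is not a permutation, then some load is at least $2$, and the norm is at least $2$ by Lemma~\ref{encode}. If $X$ is a permutation, then the norm is at most $1+4/L$. We have $(2-\ve)(1+4/L)<2$. So when $\Nc=\Nc_\pi$, the only $(2-\ve)$-approximate solution is $X=\pi$.

Consider an algorithm that makes at most $q$ queries. Fix its random choices and run it with $\Nc=\Nc_0$. The run with $\Nc=\Nc_\pi$ is identical, unless the first elements in some query correspond exactly to $\pi$. So the algorithm succeeds for at most $q+1$ of the $k!$ permutations. Averaging over its random choices gives $q+1\ge k!/2$. Finally, $L^{2k}\le n\le3k^2L^{2k}$, so $k=\Theta(\log n)$ and $k!=n^{\Omega(\log\log n)}$.
\end{proof}

\subsection{Cuts}
An edge-weighted graph on $V$ is given by symmetric weights $\omega_{uv}\ge0$, normalized so that $\sum_{u,v\in V}\omega_{uv}=1$. For $S\sse V$, define its volume $\mu(S)=\sum_{u\in S,v\in V}\omega_{uv}$ and its boundary $\partial(S)=\sum_{u\in S,v\notin S}\omega_{uv}$.

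The SSEH~\cite{RS10} states that for every $\eta>0$, there is some $\sigma>0$ for which the following two cases are NP-hard to distinguish: some set of volume $\sigma$ has boundary at most $\eta\sigma$; or every set of volume $\sigma$ has boundary at least $(1-\eta)\sigma$. We use the consequence below. It is Theorem~3.5 in the arXiv version of~\cite{RST12}, with the soundness bound specialized to balanced sets as in Corollary~3.6 there.

\begin{theorem}[\cite{RST12}]\label{rst}
Assume SSEH. There is a constant $\kappa>0$ such that, for every integer $q\ge2$ and all sufficiently small $\ve>0$, it is NP-hard to distinguish between the following cases.
\begin{description}[nosep]
\item[Yes:] $V$ has a partition $V_1,\ldots,V_q$ with $\mu(V_j)=1/q$ and $\partial(V_j)\le2\ve/q$ for all $j\in[q]$.
\item[No:] Every $S\sse V$ with $\frac13\le\mu(S)\le\frac23$ has $\partial(S)\ge\kappa\sqrt\ve$.
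\end{description}
\end{theorem}

\begin{theorem}\label{cutthm}
Assuming SSEH, \mncut is NP-hard to approximate within any constant factor. This holds even when the norm is the maximum of a constant number of scaled $\Top_\ell$ norms, with the number depending on the factor.
\end{theorem}

\begin{proof}
Fix an integer $C\ge3$. Let $q=3(C+1)$, and take $\ve$ small enough that Theorem~\ref{rst} applies and $\kappa/(2\sqrt\ve)\ge C+1$. Given a graph as in that theorem, we first construct a layered graph in which each edge has a cost and one of $k=2q-1$ colors.

The vertices are the pairs $(v,j)$ with $v\in V$ and $0\le j\le q$. All vertices $(v,0)$ are identified into $s$, and all vertices $(v,q)$ are identified into $t$. There are two kinds of edges.
\begin{enumerate}[label=$\bullet$, leftmargin=*]
\item For $v\in V$ and $j\in[q]$, an edge of color $j$ and cost $q\,\mu(\{v\})$ joins $(v,j-1)$ and $(v,j)$.
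\item For each pair of distinct $u,v\in V$ and $j\in[q-1]$, an edge of color $q+j$ and cost $\omega_{uv}/(2\ve)$ joins $(u,j)$ and $(v,j)$.
\end{enumerate}
An $s$-$t$ cut is described by sets $S_0,\ldots,S_q$, where $S_j$ consists of those $v$ for which $(v,j)$ is on the side of $s$. Thus $S_0=V$ and $S_q=\emptyset$. The cut has cost $q\,\mu(S_{j-1}\sd S_j)$ in color $j$, and cost $\partial(S_j)/(2\ve)$ in color $q+j$.

In the Yes case, take $S_j=V_{j+1}\cup\ldots\cup V_q$. Then $\mu(S_{j-1}\sd S_j)=1/q$ and $\partial(S_j)\le\sum_i\partial(V_i)\le2\ve$. So this cut has cost at most $1$ in every color.

In the No case, we claim that every cut has cost at least $C+1$ in some color. Suppose that each of the colors $1,\ldots,q$ has cost less than $C+1=q/3$. Then $\mu(S_j)$ goes from $1$ to $0$ in steps of absolute value less than $\frac13$. So $\frac13\le\mu(S_j)\le\frac23$ for some $j\in[q-1]$, and color $q+j$ has cost at least $\kappa/(2\sqrt\ve)\ge C+1$.

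It remains to turn costs into loads. Let $N$ be the number of edges in the layered graph, and let $L=C+2$. Replace each edge of color $j$ and cost $x$ by $\lfloor Nx\rfloor L^{2j}$ parallel edges of color $j$. Since $k$ and $L$ are constants and all costs are bounded by a constant, the new graph has polynomial size. Rounding loses less than $1/N$ per original edge. So if a cut has cost $y$ in some color, then the load of that color lies in $[y-1,y]$.

Now use the sizes and the norm of Lemma~\ref{encode}. The optimum is at most $2$ in the Yes case, and at least $C$ in the No case. Since $C$ is arbitrary, the theorem follows.
\end{proof}

The layered graph also shows that, under SSEH, $s$-$t$ cut with $k=6C+5$ budgets is NP-hard to approximate within a factor of $k/6$, for every fixed $C\ge3$. So Theorem~\ref{budgthm} has no analogue for cuts under this hypothesis, unless $\mathrm P=\mathrm{NP}$.

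\end{document}
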